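\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Z{{\mathcal Z}}
\def\e{{\epsilon}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title{Group algebras determining products of simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a direct product of finite simple groups of Lie type in a common characteristic $p\geq 5$, with no restriction on their number, types, ranks or fields.
We prove that every finite group whose complex group algebra is isomorphic to that of $G$ is isomorphic to $G$.

On the way we show that the polynomial recording the character degrees of a simple group of Lie type in characteristic at least $5$ is irreducible.
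\end{abstract}

\maketitle

\section{Introduction.}
Let $G$ be a finite group.
To know the algebra $\C G$ is to know the degrees of the irreducible characters of $G$ with their multiplicities.
Brauer \cite[Problem 2]{Br} asked when non-isomorphic groups can have isomorphic group algebras, and Tong-Viet \cite{T2} asked which groups are determined by $\C G$.
We take up this problem for direct products of simple groups, and solve it for the following class.

\begin{thm}\label{thm:main} $(${\bf Theorem 4.1}$)$
Let $p\geq5$ be a prime and let $G=S_1\times\dots\times S_t$, where each $S_i$ is a finite simple group of Lie type in characteristic $p$.
If $H$ is any finite group with $\C H\cong\C G$, then $H\cong G$.
\end{thm}

These groups $G$ are exactly the derived subgroups of the groups of rational points of adjoint semisimple groups over finite fields of characteristic at least $5$.

Take one variable $x_\ell$ for each prime $\ell$, and write $[m]=\prod_\ell x_\ell^{v_\ell(m)}$ for a positive integer $m$.
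The \emph{degree polynomial} of a finite group $Y$ is
$$\Z_Y=\sum_{\chi\in\Irr(Y)}[\chi(1)].$$
It carries the same information as $\C Y$, and $\Z_{X\times Y}=\Z_X\Z_Y$.
The first half of the proof is the following theorem.

\begin{thm}\label{thm:irr} $(${\bf Theorem 3.1}$)$
If $S$ is a finite simple group of Lie type in characteristic at least $5$, then $\Z_S$ is irreducible over $\C$.
\end{thm}

It follows that, when $H$ is also a product of simple groups, the characteristics may be mixed.

\begin{thm}\label{thm:mixed} $(${\bf Corollary 4.1}$)$
Let $G$ be a direct product of finite simple groups of Lie type whose characteristics are at least $5$ but need not be equal.
If $H$ is a direct product of nonabelian simple groups and $\C H\cong \C G$, then $H\cong G$.
\end{thm}

Abelian factors cannot be allowed, since $G\times C_4$ and $G\times C_2\times C_2$ have isomorphic group algebras.
Even almost simple groups can share their degrees and multiplicities \cite{BY}.
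We do not settle the cases of characteristic $2$ or $3$, of alternating or sporadic factors, or of mixed characteristic with $H$ arbitrary.

The paper is organized in the following way.
Section 2 collects what we need about characters, and estimates the number of characters of degree prime to $p$ in a simple group.
In section 3 we prove Theorem \ref{thm:irr}.
It allows us to cancel any simple normal subgroup of $H$ against a factor of $G$.
What remains is to show that $H$ has a simple normal subgroup, that is, that $H$ is not built like a wreath product.
We do this in section 4 by showing that $H$ would otherwise have too few characters of degree prime to $p$.

Our use of invariants compatible with direct products was suggested by Garge's proof \cite{G} that the maximal tori of a split semisimple group determine its Weyl group.
He attaches to the cyclotomic factors of the characteristic polynomials of tori certain invariants which are additive over direct products.
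An invariant $\mathfrak m_{i,j}$, attached to a pair of cyclotomic polynomials, detects when they belong to one simple factor, and the factors are then removed one at a time.
Over a finite field these cyclotomic factors govern the character degrees.
In section 3 we work with their primitive prime divisors, and with the multiplicative invariant $\Z_Y$.
Two cyclotomic factors which never occur together in a proper semisimple centralizer then prevent $\Z_S$ from factoring.
Such pairs of tori were used in character theory by Malle, Saxl and Weigel \cite{MSW}.

Theorem \ref{thm:main} for $t=1$ is due to Tong-Viet \cite{T1,T2}, who proved it for all simple groups; we use his theorem.
It was extended to quasisimple groups in work completed in \cite{BNOT}; see \cite{V} for a recent survey.
For $t>1$, the earlier results known to us concern special families, such as $A_5\times A_5$ \cite{KK}, squares of simple groups of order divisible by just three primes \cite{BK1}, and products of non-isomorphic Suzuki groups \cite{BK2}.
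A counterpart of Theorem \ref{thm:mixed} for simply connected compact Lie groups was proved by Larsen \cite{L}.
Our count in section 4 is in the spirit of Malle and Mar\'oti \cite{MM}, who bound the number of characters of degree prime to $p$ from below.
We use the classification of finite simple groups throughout.

\section{Character Theoretic Lemmas.}
Fix a prime $p\geq5$.
For a finite group $Y$, let $k_{p'}(Y)$ be the number of irreducible characters of degree prime to $p$, and put
$$\rho(Y)=|Y|/|Y|_p^2,\qquad \varphi(Y)=k_{p'}(Y)/\rho(Y).$$
Both numbers are determined by $\Z_Y$ and are multiplicative over direct products.
By a \emph{degree} of $Y$ we mean the degree of an irreducible character.

Let $S$ be a simple group of Lie type in characteristic $p$.
Then $S$ is the derived subgroup of $\widetilde S=\mathbf G(\F_q)$, where $q=p^f$ and $\mathbf G$ is absolutely simple and adjoint, of absolute rank $r$.
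Let $d=|\widetilde S:S|$, and let $S^*$ be the group of rational points of the dual group, which is simply connected.
Then $|S^*|=|\widetilde S|$ and $|Z(S^*)|=d$.
The order formula gives
\begin{equation}\label{eq:eta}
\rho(S)=\eta\, q^r/d,\qquad \eta=\prod_j(1-\e_jq^{-d_j}),\qquad 0.94\leq\eta<1 .
\end{equation}
Here the $d_j$ are the fundamental degrees and the $\e_j$ are roots of unity.
The bounds hold because $q\geq5$, the degree $2$ occurs once and with $\e_j=1$, and every other degree occurs at most twice.

We use the following facts; see \cite{C,GM} where no other source is given.

\begin{enumerate}
\item[(F1)] The Steinberg character, of degree $|S|_p$, is the only character of $S$ of $p$-defect zero. For every prime $\ell$, the group $S$ has a character of $\ell$-defect zero \cite{Mi,W}.
\item[(F2)] The group $S^*$ has $q^r$ classes of semisimple elements $s$, and their centralizers $C=C_{S^*}(s)$ come from connected groups. The irreducible characters of $\widetilde S$ correspond to the pairs consisting of such a class and a unipotent character $\psi$ of $C$. The degree is $|S^*:C|_{p'}\,\psi(1)$. We write $\chi_s$ for the character with $\psi=1$.
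\item[(F3)] If $\psi\neq1$, then $p$ divides $\psi(1)$ \cite[Theorem 6.8]{M}, and $\psi(1)\leq|C|_p$ \cite[Theorem 1.2]{LMT}.
\item[(F4)] Each degree of $\widetilde S$ is $g(q)/c$, where $g$ is a monic divisor of the order polynomial of $\mathbf G$, and $c$ is an integer divisible only by bad primes.
\item[(F5)] The linear characters $\hat z$ of $\widetilde S$ correspond to the elements $z\in Z(S^*)$, and $\hat z\chi_s=\chi_{sz}$. A degree of $S$ is a degree of $\widetilde S$ divided by a divisor of $d$.
\end{enumerate}

We also need the following part of \cite[Theorem 1.1]{MZ}.
As usual, $PSL_n^\e$ means $PSL_n$ for $\e=1$ and $PSU_n$ for $\e=-1$.

\begin{thm}[Malle--Zalesskii]\label{thm:MZ}
Let $L$ be a nonabelian simple group with a degree $b>1$ which is a power of a prime $\ell$.
Assume that $\ell\geq5$, or that $L$ is of Lie type in characteristic at least $5$.
Then $L$ is of Lie type in characteristic $\ell$ and $b=|L|_\ell$, or one of the following holds:
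\begin{enumerate}
\item[(a)] $L=PSL_2(q)$ and $b\in\{q\pm1,(q\pm1)/2\}$;
\item[(b)] $L=PSL^\e_n(q)$, $n$ is an odd prime, $(n,q-\e)=1$ and $b=(q^n-\e)/(q-\e)$;
\item[(c)] $L=PSp_{2n}(q)$, $n\geq2$, $q$ is odd and $b=(q^n\pm1)/2$;
\item[(d)] $L$ is the alternating group of degree $b+1$;
\item[(e)] $L=Sp_6(2)$ and $b=7$; or $L\in\{M_{11},M_{12}\}$ and $b=11$; or $L\in\{M_{24},Co_2,Co_3\}$ and $b=23$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:MZ}
\begin{enumerate}
\item The only degrees of $S$ which are powers of $p$ are $1$ and $|S|_p$.
\item If $b_1,b_2>1$ are powers of primes $\geq5$, then no simple group has $b_1$, $b_2$ and $b_1b_2$ among its degrees.
\item If $p=5$ and $S$ has a degree $b>1$ which is a power of $2$, then $S\cong PSL_2(5)$ and $b=4$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a)--(c) the number $b$ is prime to $q$.
The exceptional isomorphisms involving $PSL_2(5)$ and $PSL_2(7)$ give nothing new, so (1) follows.

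For (2), neither $b_i$ is a Steinberg degree, by (F1).
For a given group, (a)--(e) offer at most one power of a prime $\geq5$, since the other candidates in (a) and (c) are divisible by $2$ or $3$.
So $b_1=b_2$, and $b_1^2$ must be a Steinberg degree.
This contradicts (1).

For (3), note that $b$ is odd in (b), that $5^a+1\equiv2\pmod 4$, and that $5^a-1$ is a power of $2$ only for $a=1$.
\end{proof}

\begin{lem}\label{lem:count}
Put $u=q^r/d$. Then $u\leq k_{p'}(S)\leq 2.4\,u$, and in particular $\varphi(S)>1$.
Moreover $k_{p'}(PSL_2(q))\leq(q+3)/2$, and $k_{5'}(PSU_3(5))\leq11$.
\end{lem}

\begin{proof}
By (F2) and (F3), the characters of $\widetilde S$ of degree prime to $p$ are the $q^r$ characters $\chi_s$.
At most $d$ of them lie over a given character of $S$.
This gives the lower bound, and \eqref{eq:eta} gives $\varphi(S)>1$.

Let $Z_s$ be the stabilizer in $Z(S^*)$ of the class of $s$.
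The restriction of $\chi_s$ to $S$ has norm $|Z_s|$, so it has at most $|Z_s|$ constituents.
Summing over the orbits of $Z(S^*)$, we get $k_{p'}(S)\leq d^{-1}\sum_s|Z_s|^2$.

The fundamental characters identify the semisimple classes of $S^*$ with the Frobenius-fixed points of an affine $r$-space.
A central element $z$ multiplies the $i$-th coordinate by $\omega_i(z)$, where $\omega_i$ is the $i$-th fundamental weight.
If $z\neq1$, then $\omega_i(z)\neq1$ for at least $j$ values of $i$, where $j=1$ if $d=2$ and $j=2$ if $d\geq3$.
So $z$ fixes at most $q^{r-j}$ classes.
Counting pairs of central elements, we obtain
$$k_{p'}(S)\leq u\big(1+(d^2-1)q^{-j}\big).$$
Since $d\leq q+1$ and $q\geq5$, all the remaining assertions follow.
\end{proof}

The next lemma will be applied to the simple factors of the socle of $H$.

\begin{lem}\label{lem:ineq}
Let $L$ be a nonabelian simple group having $b=|L|_p$ as a degree, where $b=1$ is allowed.
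Let $\kappa=\max\{3,k_{p'}(L)\}$ and let $o$ be a divisor of $|\Out(L)|_p$.
Then
\begin{equation}\label{eq:star}
p^{1/p}\,o^2\,\kappa^{(p+1)/2p}<\rho(L),
\end{equation}
unless $p=5$ and either $L\cong PSL_2(5)$, or $L\cong PSL_2(5^5)$ and $o=5$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:star} is less than $1.38\,o^2\kappa^{3/5}$.
We distinguish two cases.

\vskip2mm
\noindent{Case 1: $L$ is of Lie type in characteristic $p$.}

By Lemma \ref{lem:count} and \eqref{eq:eta}, it suffices to have $1.38\,o^2(2.4u)^{3/5}<0.94u$.
This holds if $u\geq10\,o^5$.

Since $p\geq5$, the number $o$ divides $f$.
If $o>1$, then $o\geq p$ and $q\geq p^o$, and $u\geq10\,o^5$ fails only for $PSL_2(5^5)$.
If $o=1$, it fails only for $PSU_3(5)$ and for $PSL_2(q)$ with $q\leq19$.

For $PSU_3(5)$ we have $1.38\cdot11^{3/5}<6<8<\rho(L)$.
For $PSL_2(q)$ we have $\kappa\leq(q+3)/2$ and $\rho(L)=(q^2-1)/2q$, and $1.38\,\kappa^{3/5}<\rho(L)$ for $q=11,13,17,19$.
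For $q=7$, the left side of \eqref{eq:star} is at most $(7\cdot5^4)^{1/7}<3.32<24/7=\rho(L)$.

\vskip2mm
\noindent{Case 2: $L$ is not of Lie type in characteristic $p$.}

By \cite[Theorem 9.1]{FG}, $L$ has at most $|L|^{0.41}$ conjugacy classes, so $\kappa\leq|L|^{0.41}$.
If
\begin{equation}\label{eq:cube}
(ob)^3\leq|L|,
\end{equation}
then $1.38\,o^2b^2\kappa^{3/5}\leq1.38\,|L|^{2/3+0.246}<|L|$, because $|L|\geq60$.
This gives \eqref{eq:star}.

For alternating and sporadic groups $o=1$.
If $L$ is of Lie type over $\F_q$, where $q$ is the $f$-th power of a prime, then $o$ divides $f$, except possibly for $PSL_n^\e(q)$ with $p\mid(n,q-\e)$.
In that case $n\geq5$ and $o\leq f(q+1)$.
So \eqref{eq:cube} holds when $b=1$.

If $b>1$, we are in one of the cases (a)--(e) of Theorem \ref{thm:MZ}.
In (d) and (e), \eqref{eq:cube} is immediate.
In (a)--(c), $o$ divides $f$, so $o=1$ or $q\geq2^o\geq32$; in either case $o^2\leq q$.

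In (b) with $n=3$ we have $q\geq3$, since $PSL_3(2)\cong PSL_2(7)$ belongs to Case 1.
Then \eqref{eq:cube} reads $o^3(q^2+\e q+1)^2\leq q^3(q^2-1)(q-\e)$, which is true.
In (b) with $n\geq5$ we have $b\leq2q^{n-1}$ and $|L|\geq q^{n^2-2}$.
In (c) we have $b\leq q^n$ and $|L|\geq q^{2n^2+n}/3$.
These bounds give \eqref{eq:cube}.

In (a), write $q-\e\in\{b,2b\}$.
We claim that $o=1$.
Otherwise $q=q_0^p$ with $q_0\equiv\e\pmod p$.
Then $(q-\e)/(q_0-\e)$ is odd, is larger than $p$ and has $p$-part $p$, so it cannot divide $2b$.
This proves the claim.
Now \eqref{eq:cube} holds unless $q$ is even and $b=q+1$.
In that case $q\geq16$, since $PSL_2(4)\cong PSL_2(5)$.
Then $\kappa\leq q+1$ and $\rho(L)>q-2>1.38(q+1)^{3/5}$.
\end{proof}

\section{Degree Polynomials.}
We work in the polynomial ring over $\C$ in the variables $x_\ell$, and write $x=x_p$.
We say that a polynomial $F$ is of \emph{Steinberg type} if it is monic of some degree $M\geq1$ in $x$, and becomes $1+x^M$ when all other variables are set to zero.
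By (F1) and Corollary \ref{cor:MZ}(1), $\Z_S$ is of Steinberg type, with $p^M=|S|_p$.

A nonconstant factor of such an $F$ has positive degree in $x$, and its leading coefficient in $x$ is a constant.
Since $1+x^M$ is squarefree, it follows that $F$ is squarefree.

\begin{lem}\label{lem:eis}
Let $F$ be of Steinberg type and let $y\neq x$ be one of the variables.
Suppose that $F=A+y^aB$, where $a\geq1$, $B\neq0$, and $A,B$ do not involve $y$.
Then $A$ is of Steinberg type and $F/\gcd(A,B)$ is irreducible.
In particular, if $A$ is irreducible, then so is $F$.
\end{lem}

\begin{proof}
Clearly $A$ is of Steinberg type and $\deg_xB<M=\deg_xA$.
Let $E=\gcd(A,B)$.
Then $\deg_xE<M$, so $A/E$ is nonconstant.
It is also squarefree and prime to $B/E$.
Eisenstein's criterion, applied at an irreducible factor of $A/E$, shows that $(B/E)y^a+A/E$ is irreducible.
If $A$ is irreducible, then $E$ is constant because $A/E$ is not.
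\end{proof}

\begin{lem}\label{lem:pair}
Suppose that there are distinct primes $\ell_1,\ell_2\neq p$ with the following properties.
\begin{enumerate}
\item[(i)] The valuation $v_{\ell_1}$ takes exactly two values on the degrees of $S$.
\item[(ii)] The valuation $v_{\ell_2}$ takes exactly two values on the degrees prime to $\ell_1$.
\item[(iii)] The only degree prime to $p\ell_1\ell_2$ is $1$.
\item[(iv)] There is a degree $D$ prime to $p\ell_1$ such that $m_{p'}<D$ for every degree $m$ which is prime to $\ell_1$ and divisible by $p$.
\end{enumerate}
Then $\Z_S$ is irreducible.
\end{lem}

\begin{proof}
Let $A$ be obtained from $\Z_S$ by setting $x_{\ell_1}=0$.
By (i) and Lemma \ref{lem:eis}, it is enough to show that $A$ is irreducible.
By (ii), $A=A_0+x_{\ell_2}^aA_1$, where $A_1\neq0$ and $A_0,A_1$ do not involve $x_{\ell_2}$.
By Lemma \ref{lem:eis} again, it is enough to show that $E=\gcd(A_0,A_1)$ is constant.

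By (iii), $A_0|_{x=0}=1$, so $E|_{x=0}$ is a constant.
Give $x$ the weight $0$, and give $x_\ell$ the weight $\log\ell$ for $\ell\neq p$.
Call the sum of the terms of largest weight in a polynomial its leading form.
Leading forms are multiplicative.
By (iv), the leading form of $A$ does not involve $x$.
Since $E$ divides $A$, the same is true of the leading form of $E$.
That form therefore consists of terms of $E|_{x=0}$, and so it is a constant.
Hence all terms of $E$ have weight $0$, and $E$ equals its leading form.
\end{proof}

The primes $\ell_i$ will be primitive prime divisors.
By Zsigmondy's theorem, for each $e\geq3$ and $\e=\pm1$ there is a prime $\ell$ modulo which $\e q$ has order $e$.
Then $\ell\equiv1\pmod e$, and $\ell$ divides the cyclotomic value $\Phi_k(\e q)$ only if $k/e$ is a power of $\ell$.
In the table below, $\ell_i$ is such a prime for $e=e_i$, where $\e=1$ except in the first row.

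The last two columns list the proper centralizers of semisimple elements of $S^*$ whose order is divisible by $\ell_1$.
One of them is a maximal torus $T$; the others are given up to isogeny.
We write $GL_m(-Q)$ for $GU_m(Q)$, and $\Phi_k$ for $\Phi_k(q)$.

\begin{center}
{\bf Table 3.1.}
\vskip2mm
{\footnotesize
\begin{tabular}{|l|l|l|l|}
\hline
Type of $S$ & $(e_1,e_2)$ & $|T|$ & Other centralizers $(m>1)$\\ \hline
$A^\e_{n-1}$, $n\geq4$ & $(n,n-1)$ & $\frac{q^n-\e^n}{q-\e}$ & $GL_m((\e q)^k)\cap S^*$, $mk=n$, $k>1$\\ \hline
$B_n,C_n$, $n\geq3$ odd & $(2n,n)$ & $q^n+1$ & $GU_m(q^k)$, $mk=n$;\\
 & & & possibly ${}^2D_n(q)$\\ \hline
$B_n,C_n$, $n\geq4$ even & $(2n,2n-2)$ & $q^n+1$ & $GU_m(q^k)$, $mk=n$, $m$ odd\\ \hline
${}^2D_n$, $n\geq4$ & $(2n,2n-2)$ & $q^n+1$ & $GU_m(q^k)$, $mk=n$, $m$ odd\\ \hline
$D_n$, $n\geq5$ odd & $(2n-2,n)$ & $(q^{n-1}+1)\Phi_2$ & $GU_m(q^k)\times\Phi_2$, $mk=n-1$, $m$ odd;\\
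 & & & ${}^2D_{n-1}(q)\times\Phi_2$\\ \hline
$D_n$, $n\geq4$ even & $(2n-2,n-1)$ & $(q^{n-1}+1)\Phi_2$ & as for odd $n$, and $GU_n(q)$\\ \hline
$G_2$ & $(6,3)$ & $\Phi_6$ & $SU_3(q)$\\
$F_4$ & $(12,8)$ & $\Phi_{12}$ & none\\
$E_6$ & $(9,12)$ & $\Phi_9$ & $SL_3(q^3)$\\
${}^2E_6$ & $(18,12)$ & $\Phi_{18}$ & $SU_3(q^3)$\\
$E_7$ & $(18,14)$ & $\Phi_2\Phi_{18}$ & $SU_3(q^3)\times\Phi_2$; ${}^2E_6(q)\times\Phi_2$\\
$E_8$ & $(30,24)$ & $\Phi_{30}$ & none\\ \hline
\end{tabular}}
\end{center}
\vskip2mm

For the exceptional groups, the entries are read from the lists of centralizers in \cite{De}.
For the classical groups, a centralizer is described by the eigenvalues of $s$ on the natural module.
Up to isogeny and a determinant condition, it is a product of linear and unitary groups over extension fields and at most two orthogonal or symplectic groups.
The order formulas then show which centralizers have order divisible by $\ell_1$.

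One point needs care.
The group ${}^2D_n(q)$ is not a centralizer in $Spin_{2n+1}(q)$ when $n$ is even.
Indeed, the element $s$ would act as $-1$ on a $2n$-dimensional space of minus type.
For even $n$ such a space has non-square discriminant, so this involution has nontrivial spinor norm.

\begin{thm}\label{thm:irr2}
If $S$ is a finite simple group of Lie type in characteristic $p\geq5$, then $\Z_S$ is irreducible over $\C$.
\end{thm}

\begin{proof}
We begin with an observation.
Let $\ell\neq p$ be a good prime not dividing $d$.
Suppose that $\ell$ divides the value at $q$ of exactly one cyclotomic factor of the order polynomial, counted with multiplicity.
Then (F4), (F5) and (F1) show that $v_\ell$ takes exactly the two values $0$ and $v_\ell(|S|)$ on the degrees of $S$.

\vskip2mm
\noindent{\bf Case 1.} $S$ occurs in Table 3.1.

We check the conditions of Lemma \ref{lem:pair}.
The observation applies to both $\ell_1$ and $\ell_2$, as one sees from the fundamental degrees.
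So (i) holds, and $v_{\ell_2}$ takes at most two values.

No group in the last two columns has order divisible by $\ell_2$.
This is clear for the exceptional types.
In the first row, $\ell_2$ would have to divide $(\e q)^{kj}-1$ with $kj\leq n$.
This forces $kj=n-1$, and so $k=1$.
In the other classical rows, the $p'$-part of $|GU_m(q^k)|$ is the product of the numbers $q^{kj}-(-1)^j$ for $1\leq j\leq m$.
If $e_2$ is odd, then $e_2\geq n-1$ and $\ell_2$ divides none of these numbers; nor does it divide the order of the orthogonal group listed.
If $e_2=2n-2$, we would need $kj=n-1$ with $j$ odd, which is incompatible with $mk=n$ and $m$ odd.
The torus $T$ is the case $m=1$.

Hence, if $\chi_s(1)$ is prime to $\ell_1\ell_2$, then $s$ is central and $\chi_s$ is linear.
With (F3) and (F5), this proves (iii).

Let $s\in S^*$ have order $\ell_1$.
No group in the last column has a center of order divisible by $\ell_1$, so the centralizer of $s$ is $T$.
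For central $z\neq1$, the elements $s$ and $sz$ have different orders.
So $\chi_s$ is irreducible on $S$, and $D=|S^*:T|_{p'}$ is a degree of $S$ prime to $p\ell_1$.
By (iii) it is divisible by $\ell_2$, which completes the proof of (ii).

Now let $\chi\in\Irr(\widetilde S)$ have degree $|S^*:C|_{p'}\psi(1)$, prime to $\ell_1$ and divisible by $p$.
Then $\psi\neq1$, and $C$ is either $S^*$ or a group in the last column.
Such a $C$ has one simple factor, and a connected center of some dimension $c$ and of order at least $0.8\,q^c$.
So \eqref{eq:eta}, applied to the simple factor, gives $|C|_{p'}/|C|_p>q^r/2$.
Also $|T|<2q^r$, and $\psi(1)_{p'}\leq|C|_p/5$ by (F3).
Therefore
$$\chi(1)_{p'}\leq\frac{|S^*|_{p'}\,|C|_p}{5\,|C|_{p'}}<\frac{2\,|S^*|_{p'}}{5\,q^r}<D .$$
By (F5), this proves (iv).

\vskip2mm
\noindent{\bf Case 2.} $S$ is $PSL_3^\e(q)$, $PSp_4(q)$ or ${}^3D_4(q)$.

Choose $\ell_1$ so that, respectively, $\e q$ has order $3$, $q$ has order $4$, or $q$ has order $12$ modulo $\ell_1$.
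The observation gives (i).
By the known character tables \cite{SF,Sr,DM}, the degrees prime to $\ell_1$ are
$$1,\quad q^3,\quad q(q+\e),\quad D=(q-\e)^2(q+\e)$$
for $PSL_3^\e(q)$, and
$$1,\quad Q^4,\quad Q(Q+1)^2/2,\quad Q(Q-1)^2/2,\quad D=(Q^2-1)^2$$
for the other two groups.
Here $Q=q$ for $PSp_4(q)$ and $Q=q^3$ for ${}^3D_4(q)$.
Take $\ell_2=3$.
Since $3$ divides exactly one of $q\pm1$ and exactly one of $Q\pm1$, conditions (ii), (iii) and (iv) can be read off these lists.

\vskip2mm
\noindent{\bf Case 3.} $S=PSL_2(q)$.

The degrees lie among $1$, $q$, $q\pm1$ and $(q\pm1)/2$.
So $\Z_S=A+x_3^aB$ as in Lemma \ref{lem:eis}, where $B\neq0$ by (F1) and $B$ does not involve $x$.
Then $\gcd(A,B)$ is a factor of $\Z_S$ of degree zero in $x$, so it is constant.

These cases cover all $S$, and the theorem is proved.
\end{proof}

\section{Main Result.}
We now come to Theorem \ref{thm:main}, which we state again.

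\begin{thm}\label{thm:main2}
Let $p\geq5$ and let $G=S_1\times\dots\times S_t$, where each $S_i$ is a finite simple group of Lie type in characteristic $p$.
If $H$ is a finite group with $\Z_H=\Z_G$, then $H\cong G$.
\end{thm}

We first show that a simple normal subgroup of $H$ can be cancelled.
For this step the characteristics need not be equal.

\begin{lem}\label{lem:cancel}
Let $G=S_1\times\dots\times S_t$, where $S_i$ is simple of Lie type in characteristic $p_i\geq5$.
Suppose that $\Z_H=\Z_G$ and that $L$ is a nonabelian simple normal subgroup of $H$.
Then $L\cong S_i$ for some $i$, and $H=L\times H_1$ with $\Z_{H_1}=\prod_{j\neq i}\Z_{S_j}$.
\end{lem}

\begin{proof}
The group $H$ has only one linear character, so it is perfect.
Since $\Out(L)$ is solvable, $H=L\times H_1$ with $H_1=C_H(L)$.
Thus $\Z_L$ divides $\prod_i\Z_{S_i}$.
All these polynomials have constant term $1$.
By Theorem \ref{thm:irr2} and unique factorization, $\Z_L=\prod_{i\in I}\Z_{S_i}$ for some nonempty set $I$.

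If $I$ contained two indices $i$ and $j$, then $|S_i|_{p_i}$, $|S_j|_{p_j}$ and their product would be degrees of $L$.
This is excluded by Corollary \ref{cor:MZ}(2).
So $\Z_L=\Z_{S_i}$ for some $i$.
A finite group with the same degrees and multiplicities as a nonabelian simple group is isomorphic to it \cite[Theorem 1.1]{T2}.
Hence $L\cong S_i$.
\end{proof}

Repeated application of the lemma gives Theorem \ref{thm:mixed}.

\begin{cor}\label{cor:mixed}
Let $G$ be as in Lemma $\ref{lem:cancel}$.
If $H$ is a direct product of nonabelian simple groups and $\Z_H=\Z_G$, then $H\cong G$. \qed
\end{cor}

For an arbitrary group $H$ we need one more theorem.

\begin{thm}\label{thm:normal}
Under the hypothesis of Theorem $\ref{thm:main2}$, with $t\geq1$, the group $H$ has a nonabelian simple normal subgroup.
\end{thm}

\begin{proof}
We have $|H|=|G|$.
By (F1), $H$ has a character of $\ell$-defect zero for every prime $\ell$, so it has no nontrivial abelian normal subgroup; this step is as in \cite{T2}.
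Hence the socle $N$ of $H$ is a direct product of nonabelian simple groups, which we call the components, and $C_H(N)=1$.
Suppose that no component is normal in $H$.
We shall prove that $\varphi(H)<\varphi(G)$, which is absurd.

By (F1), $H$ has exactly one character $\chi_0$ of $p$-defect zero, and $\chi_0(1)=|H|_p$.
This has two consequences.

First, let $L$ be a component and let $\theta$ be an irreducible constituent of $\chi_0|_L$.
Since $L$ is subnormal, $\chi_0(1)/\theta(1)$ is an integer dividing $|H:L|$ \cite[Corollary 11.29]{I}.
So $\theta(1)=|L|_p$, and Lemma \ref{lem:ineq} applies to $L$.

Second, every nontrivial quotient $H/K$ has order divisible by $p$.
Otherwise $\chi_0|_K$ would be irreducible.
By Gallagher's theorem, the products $\chi_0\beta$ with $\beta\in\Irr(H/K)$ would then be distinct characters of $p$-defect zero.

Let $P$ be a Sylow $p$-subgroup of $H$.
Let $\Omega$ be an orbit of $H$ on the components, of length $n\geq2$, and let $c$ be the number of orbits of $P$ on $\Omega$.
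By the second consequence, $P$ acts nontrivially on $\Omega$.
Praeger \cite{P1,P2} proved that a nontrivial Sylow subgroup of a transitive group fixes fewer than half of the points.
Therefore
\begin{equation}\label{eq:orbits}
c\leq\frac n2+\frac n{2p}=\frac{p+1}{2p}\,n .
\end{equation}

We now bound $\varphi(H)$.
A character of $H$ of degree prime to $p$ lies over a $P$-invariant character of $N$ of degree prime to $p$.
At most $|H:N|$ irreducible characters lie over a given character of $N$.
For each orbit $\Delta$ of $P$ on the components, choose $L\in\Delta$.
Let $\kappa_\Delta$ be the number of irreducible characters of $L$ of degree prime to $p$ which are invariant under $N_P(L)$.
Then $k_{p'}(H)\leq|H:N|\prod_\Delta\kappa_\Delta$, and so
$$\varphi(H)\leq\frac{|H:N|_p^2}{\rho(N)}\prod_\Delta\kappa_\Delta .$$

Let $o_L$ be the $p$-part of the order of the image of $N_H(L)$ in $\Out(L)$.
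It is constant on each orbit of $H$.
If $K$ is the kernel of the action of $H$ on the components, then $|K:N|_p\leq\prod_Lo_L$.
The image of $P$ in $H/K$ embeds in the product of the symmetric groups on the sets $\Delta$.
So $|H:K|_p\leq\prod_\Delta p^{(|\Delta|-1)/(p-1)}$.
Putting $\tau=p^{2/(p-1)}\leq\sqrt5$, we obtain
\begin{equation}\label{eq:bound}
\varphi(H)\leq\prod_\Omega\gamma(\Omega),\qquad
\gamma(\Omega)=\prod_{\Delta\subseteq\Omega}\frac{\kappa_\Delta}{\tau}\Big(\frac{\tau\, o_L^2}{\rho(L)}\Big)^{|\Delta|}.
\end{equation}
Here $\Omega$ runs over the orbits of $H$ on the components, and $L\in\Omega$.
We estimate $\gamma(\Omega)$ according to the alternatives of Lemma \ref{lem:ineq}, with $o=o_L$.

\vskip2mm
\noindent{\bf Case 1.} The inequality \eqref{eq:star} holds.

We have $\kappa_\Delta\leq\kappa$ and $\kappa\geq3>\tau$.
By \eqref{eq:orbits},
$$\gamma(\Omega)\leq\Big(\frac\kappa\tau\Big)^{c}\Big(\frac{\tau o^2}{\rho(L)}\Big)^n
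\leq\Big(\frac{\kappa^{(p+1)/2p}\,\tau^{(p-1)/2p}\,o^2}{\rho(L)}\Big)^n .$$
Since $\tau^{(p-1)/2p}=p^{1/p}$, this gives $\gamma(\Omega)<1$.

\vskip2mm
\noindent{\bf Case 2.} $p=5$, $L\cong PSL_2(q)$ with $q=5^5$, and $o=5$.

Here $\rho(L)>1562$ and $k_{5'}(L)\leq1564$.
An orbit $\Delta$ of length at least $5$ contributes at most $1564\,(25\sqrt5/1562)^5<1$ to $\gamma(\Omega)$.

Let $\Delta=\{L\}$.
Then $P$ is a Sylow subgroup of $N_H(L)$, so it induces on $L$ the field automorphisms of order $5$, up to inner automorphisms.
The characters of degree $q+1$ and $q-1$ are labelled by the pairs $\alpha^{\pm1}$, where $\alpha^2\neq1$ and $\alpha$ is a character of a cyclic group of order $1562$ or $1563$, respectively.
Invariance requires $\alpha^5=\alpha^{\pm1}$, which leaves one character.
The only other characters of degree prime to $5$ are the trivial one and two of degree $(q+1)/2$.
So $\kappa_\Delta\leq4$, and $\Delta$ contributes at most $100/1562$.
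Again $\gamma(\Omega)<1$.

\vskip2mm
\noindent{\bf Case 3.} $p=5$ and $L\cong PSL_2(5)$.

Here $o=1$, $k_{5'}(L)=4$, $\rho(L)=12/5$ and $\varphi(L)=5/3$.
Since $c<n$,
$$\gamma(\Omega)\leq(5/3)^n(\sqrt5/4)^{n-c}<(5/3)^n .$$

\vskip2mm
Let $m$ be the total number of components which fall under Case 3.
There is at least one orbit $\Omega$, so \eqref{eq:bound} gives $\varphi(H)<(5/3)^m$.
If $m=0$, this contradicts $\varphi(G)>1$, which holds by Lemma \ref{lem:count}.

If $m>0$, the action of $H$ on these $m$ components gives a homomorphism $H\to\mathrm{Sym}(5)\wr\mathrm{Sym}(m)$.
The wreath product acts on the $m$-th tensor power of the standard $4$-dimensional representation of $\mathrm{Sym}(5)$.
This representation is irreducible on the product of the $m$ components.
So $4^m$ is a degree of $H$, and hence of $G$.
By Corollary \ref{cor:MZ}(3), at least $m$ of the $S_i$ are isomorphic to $PSL_2(5)$.
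Lemma \ref{lem:count} now gives $\varphi(G)\geq(5/3)^m>\varphi(H)$.

This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
We use induction on $t$.
If $t=0$, then $H$ is trivial.
If $t\geq1$, then $H$ has a nonabelian simple normal subgroup, by Theorem \ref{thm:normal}.
By Lemma \ref{lem:cancel}, $H\cong S_i\times H_1$ for some $i$, with $\Z_{H_1}=\prod_{j\neq i}\Z_{S_j}$.
By induction $H_1\cong\prod_{j\neq i}S_j$, and so $H\cong G$.
\end{proof}

\begin{rem}
Maximal tori do not distinguish type $B_n$ from type $C_n$, and this ambiguity remains in the theorem of \cite{G}.
It does not appear here.
The tori serve only to show that $\Z_S$ is irreducible, and the polynomial $\Z_S$ itself determines $S$.
\end{rem}

\begin{rem}
The hypothesis of a common characteristic enters only in Theorem $\ref{thm:normal}$.
By Lemma $\ref{lem:cancel}$, a smallest counterexample with mixed characteristics $\geq5$ would be a perfect group $H$ with no nontrivial abelian normal subgroup and no simple normal subgroup.
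\end{rem}

\end{document}
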